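\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sfast}{\textsc{Subset-FAST}\xspace}
\newcommand{\tfast}{\textsc{Triangle-FAST}\xspace}
\newcommand{\fast}{\textsc{FAST}\xspace}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defprob}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Approximation Schemes for \sfast\\ and for \fast under the Triangle Inequality}
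\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon-Mathieu and Schudy showed in 2007 that \textsc{Feedback Arc Set in Tournaments} (\fast) has a polynomial-time approximation scheme (PTAS). We obtain approximation schemes for two variants that their theorem does not cover.

In \sfast, only the cycles through a given set of terminals have to be destroyed. We give a randomized PTAS for this problem. In the second variant, the arcs carry arbitrary nonnegative weights that satisfy the triangle inequality. Here we give a deterministic PTAS, improving on Ailon's ratio of $3/2$. As a consequence, the aggregation of rankings with ties has a PTAS.
\end{abstract}

\section{Introduction}

\textsc{Directed Feedback Arc Set} asks for the fewest arcs whose deletion makes a digraph acyclic. Its subset version comes with a set $S$ of \emph{terminals}, and asks only that no cycle through a terminal survives. Both problems can be approximated within a factor of $\OO(\log n\log\log n)$~\cite{ENSS}. A constant factor is ruled out by the Unique Games Conjecture~\cite{GHMRC}, and NP-hardness of every constant factor was announced recently~\cite{OpenAI}.

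On tournaments the problem is called \fast. It remains NP-hard~\cite{Alon,CTY}, but it is much easier to approximate. With rank aggregation in mind, Ailon, Charikar and Newman~\cite{ACN} gave constant-factor algorithms for two kinds of arc weights:
\begin{itemize}
\item \emph{probability constraints}: $w(u,v)+w(v,u)=1$ for all $u\ne v$;
\item the \emph{triangle inequality}: $w(u,v)\le w(u,z)+w(z,v)$ for all $u,v,z$.
\end{itemize}
Kenyon-Mathieu and Schudy~\cite{KMS} found a PTAS for the first kind, and more generally whenever the sums $w(u,v)+w(v,u)$ are within a constant factor of each other. For the second kind, Ailon~\cite{Ailon} obtained the ratio $3/2$, and van Zuylen and Williamson~\cite{vZW} achieved it deterministically.

Jana, Kanesh, Kundu, Lokshtanov and Saurabh~\cite{JKKLS} asked which results on tournaments carry over to the subset versions. For \sfast they gave a quadratic vertex kernel and a subexponential parameterized algorithm. Of the three results on \fast that they list, this leaves the PTAS without a counterpart. We study the following two problems.

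\defprob{\textsc{Subset Feedback Arc Set in Tournaments} (\sfast)}{A tournament $T$ and a set $S\subseteq V(T)$.}{Delete the fewest arcs so that no remaining cycle meets $S$.}

\defprob{\fast \textsc{under the Triangle Inequality} (\tfast)}{A set $V$ and nonnegative rational weights $w(u,v)$ satisfying the triangle inequality.}{Order $V$ so that the total weight of the backward arcs is minimum.}

Both are ranking problems with ties. In \sfast the output may tie non-terminals at no cost. In \tfast the input may contain ties, since $w(u,v)+w(v,u)$ can be tiny or zero. In either case the optimum can be far below the error allowed by the scheme of~\cite{KMS}.

\subsection{Our Results and Methods}

\begin{theorem}\label{thm:subset}
For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm for \sfast that returns a solution of expected size at most $(1+\varepsilon)\OPT$. The same holds for weights satisfying the probability constraints.
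\end{theorem}

We know of no earlier approximation guarantee for \sfast better than the one for general digraphs. A solution is an ordered partition of the vertices in which every terminal is a singleton. We prove that some near-optimal solution has the following property: each of its prefixes can be described with $\OO_\varepsilon(\log n)$ bits. The algorithm lists all sets with such a description and finds the best chain among them.

To construct that solution, we start from an optimum and move every vertex to an approximately best position. A vertex decides on its move from the largest distance scale down to the smallest, using a constant-size sample at each scale. Whether it ends up to the left of a given position then depends on a constant number of bits per scale, on average.

Our second result is the following.

\begin{theorem}\label{thm:triangle}
For every fixed $\varepsilon>0$, \tfast has a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm.
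\end{theorem}

The algorithm is a local search. It removes an interval of the current ordering and reinserts its vertices anywhere. We show that almost the whole gap between the current cost and the optimum is accounted for by such moves, on intervals that are dense enough to be handled by sampling.

In \textsc{Partial Rank Aggregation}~\cite{Ailon}, every voter ranks the candidates with ties. The goal is a linear order that contradicts as few strict preferences as possible. Let $w(u,v)$ be the number of voters who strictly prefer $u$ to $v$. Each of them strictly prefers $u$ to $z$ or $z$ to $v$, so $w$ satisfies the triangle inequality.

\begin{corollary}
\textsc{Partial Rank Aggregation} has a PTAS.
\end{corollary}

To our knowledge, the best previous ratio was $3/2$~\cite{Ailon}, and a PTAS was known for the special case of top-lists~\cite{MM}. Charging $1/2$ for each tie would restore the probability constraints, but it adds a term to the objective that can be much larger than the optimum.

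\paragraph{Ideas taken from earlier work.}
Both proofs compare two orderings through single-vertex moves and their pairwise interactions. This viewpoint, and the use of dense intervals, come from~\cite{KMS}. Ordering by in-degree was analyzed for \fast by Coppersmith, Fleischer and Rudra~\cite{CFR}. Dynamic programming over a list of cuts is used in the exact algorithms of Fomin and Pilipczuk~\cite{FP}. Updating a solution in phases with fresh samples is due to Goldreich, Goldwasser and Ron~\cite{GGR}. Lemma~\ref{lem:cells} contains a metric form of the Diaconis--Graham inequality~\cite{DG}; see~\cite{KV} for a related one. Lemma~\ref{lem:dense} is the exhaustive sampling method of Arora, Karger and Karpinski~\cite{AKK}, with the metric weighting of Fernandez de la Vega and Kenyon~\cite{FK}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. An instance has a set $V$ of $n$ vertices and weights $w(u,v)\ge0$, with $w(v,v)=0$. A tournament has weights in $\{0,1\}$ that satisfy the probability constraints. For a function $h$ on pairs we write $h(X,Y)=\sum_{u\in X,v\in Y}h(u,v)$, and we omit the braces of singletons.

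An \emph{ordering} is a bijection $\tau\colon V\to[n]$, and $\cost(\tau)=\sum_{\tau(u)>\tau(v)}w(u,v)$. A pair is \emph{inverted} between two orderings if they order it differently. In both proofs we fix a reference ordering $\sigma$ and rename the vertices so that $V=[n]$ and $\sigma(v)=v$. Constants hidden by $\OO(\cdot)$ are absolute unless a subscript says otherwise.

\begin{proposition}\label{prop:dkw}
Let $U$ be a finite set, let $g\colon U\to[0,1]$ and $x\colon U\to\mathbb R$, and draw $s$ independent uniform elements of $U$. For $b\in\mathbb R$, let $E_b$ be the sample mean of $g(u)\mathbf 1[x(u)\le b]$ minus its mean over $U$. Then $\E\sup_b|E_b|=\OO(1/\sqrt s)$.
\end{proposition}

For $\{0,1\}$-valued $g$ this follows from the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW}, after setting $x(u)=+\infty$ where $g(u)=0$. The general case follows by writing $g=\int_0^1\mathbf 1[g>\theta]\,d\theta$.

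\section{Characterization of \sfast as a Placement Problem}\label{sec:placement}

In Sections~\ref{sec:placement}--\ref{sec:wrap}, the weights satisfy the probability constraints. An \emph{$S$-partition} is an ordered partition of $V$ in which each terminal forms a part by itself. Its cost is the weight of the arcs that go from a later part to an earlier part. The next observation parallels the $S$-topological orderings of~\cite{JKKLS}. In the weighted case we take it as the definition of the problem.

\begin{observation}
\sfast is equivalent to finding an $S$-partition of minimum cost.
\end{observation}

\begin{proof}
Once the backward arcs of an $S$-partition are deleted, every cycle lies inside one part, and so it avoids $S$. Conversely, let $F$ be a solution. The strong components of $T-F$, in topological order, form an $S$-partition whose backward arcs all lie in $F$.
\end{proof}

Let the reference ordering $\sigma$ sort the vertices by nondecreasing in-degree $w(V,v)$. Fix an optimal $S$-partition $\Pi$. Let $\tau$ be the ordering that lists the parts of $\Pi$ in order and follows $\sigma$ inside each part. For $x\colon V\to[n]$, put $\disp(x)=\sum_v|x_v-v|$.

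\begin{lemma}\label{lem:degree}
$\disp(\tau)\le32\,\OPT$.
\end{lemma}

\begin{proof}
Let $b(v)$ be the weight of the backward arcs of $\Pi$ at $v$, so that $\sum_vb(v)=2\OPT$. Consider a pair inverted between $\sigma$ and $\tau$. Its vertices lie in different parts, say $u$ in the earlier one and $v$ in the later one, and $w(V,v)\le w(V,u)$.

Suppose that $b(v)\le b(u)$. Let $A$ be the union of the parts up to and including that of $u$. Then
\[
w(V,u)\le|A|-1+b(u),\qquad w(V,v)\ge|A|-b(v)+w(V\setminus A,v),
\]
and hence $w(V\setminus A,v)\le2b(u)-1$. If $u$ has $r\ge1$ such partners $v$, their average in-degree among themselves is $(r-1)/2$. Thus $r\le4b(u)$. The case $b(v)>b(u)$ is symmetric, using out-degrees. So there are at most $16\OPT$ inverted pairs. Finally, $|\tau(v)-v|$ is at most the number of inverted pairs containing $v$.
\end{proof}

Under $\tau$, every part of $\Pi$ occupies an interval of positions, which we call a \emph{slot}. Its \emph{ends} are its first and last positions. The slot of a terminal is \emph{rigid}, and all other slots are \emph{free}. Slots are used only in the analysis.

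A position is \emph{admissible} for $v$ if $v\notin S$ or the position is a rigid slot. A \emph{placement} $x$ gives each vertex $v$ an admissible position $x_v$. Several vertices may share a position. A placement defines an $S$-partition: the vertices in a free slot form one part, and the vertices in a rigid slot form singleton parts, ordered by $\sigma$. Its cost has the form
\[
c(x)=\sum_{u<v}c_{uv}(x_u,x_v),\qquad c_{vu}(a,b)=c_{uv}(b,a)\in[0,1],\qquad c_{vv}=0.
\]
For fixed $u$ and $v$, the value $c_{vu}(a,b)$ depends only on the type of the slot of $a$ and on whether $b$ is before, in, or after that slot. Note that $\tau$ is a placement with $c(\tau)=\OPT$.

\begin{observation}\label{obs:ends}
If an interval $J$ contains no end of the slot of $b$, then $c_{vu}(a,b)$ is the same for all $a\in J$.
\end{observation}

\begin{proof}
The interval lies inside that slot or entirely on one side of it.
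\end{proof}

\section{A Near-Optimal Placement with Short Descriptions}

Fix $\varepsilon\in(0,1)$ and a power of two $t\ge2$, to be chosen of order $1/\varepsilon$. Let $s=t^{12}$, and let $N$ be the least power of two with $N\ge\max(n,2t)$. The \emph{scales} are $\Delta=2t,4t,\dots,N$. A \emph{$\Delta$-block} is a set $\{i\Delta+1,\dots,(i+1)\Delta\}$. At scale $\Delta$, the $(\Delta/t)$-blocks are called \emph{fine}.

Let $R_\Delta(v)$ consist of the positions of $[n]$ in the $\Delta$-block of $v$ and its two neighbors. We use this notation for $\Delta=t$ as well. We have $R_N(v)=[n]$ and $R_{\Delta/2}(v)\subseteq R_\Delta(v)$. Every position outside $R_\Delta(v)$ is more than $\Delta$ away from $v$.

Starting from $\tau$, we modify the placement in $t$ \emph{phases}. Phase $j$ moves only the vertices $v\equiv j\pmod t$. For each phase, scale $\Delta$ and $\Delta$-block meeting $[n]$, we draw $s$ independent uniform samples from the block. Samples larger than $n$ contribute zero to all sums. We track the potential
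\[
\Psi(x)=c(x)+\varepsilon\disp(x).
\]

\subsection{Estimating the Cost of a Position}

Fix a phase. Let $x$ be the placement at its start, and let $\delta_u=|x_u-u|$. If only $v$ moves, to position $a$, then $\Psi$ changes by $\psi_v(a)-\psi_v(x_v)$, where
\[
\psi_v(a)=\sum_uc_{vu}(a,x_u)+\varepsilon|a-v|.
\]

Fix a scale $\Delta$. A vertex $u$ is \emph{medium} if $\Delta/t<\delta_u\le t\Delta$. A $\Delta$-block is \emph{dense} if it contains at least $\Delta/t^2$ medium vertices. Put $x^\Delta_u=x_u$ if $u$ is a medium vertex of a dense block, and $x^\Delta_u=u$ otherwise.

Let $a$ be a position whose slot has ends $l$ and $r$. A $\Delta$-block is \emph{close} to this slot if it is at most $t+1$ blocks away from the block of $l$ or of $r$. The estimate $\widehat\psi^\Delta_v(a)$ is the sum of the following terms:
\begin{itemize}
\item for each dense close block, $\frac{\Delta}{s}\sum_u c_{vu}(a,x^\Delta_u)$, summed over the samples $u$ of the block;
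\item $c_{vu}(a,u)$ for each $u$ that lies neither in a dense close block nor in the fine block of $l$ or $r$;
\item $\varepsilon|\hat a-v|$, where $\hat a$ is the first position of the fine block of $a$.
\end{itemize}

\begin{lemma}\label{lem:estimate}
For every vertex $v$ of the phase and every scale $\Delta$, there are numbers $\kappa_v(\Delta)$ and $e_v(\Delta)\ge0$ such that
\[
|\widehat\psi^\Delta_v(a)-\psi_v(a)-\kappa_v(\Delta)|\le\OO(\Delta/t)+e_v(\Delta)\qquad\text{for all }a\in R_\Delta(v).
\]
Moreover, conditioned on $x$, we have $\E\sum_{v,\Delta}e_v(\Delta)=\OO(\disp(x)/t^2)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:ends}, $c_{vu}(a,x^\Delta_u)=c_{vu}(a,u)$ for every $u$ outside the dense close blocks. So the error has four sources.

\emph{Rounding.} Omitting two fine blocks and replacing $a$ by $\hat a$ gives an error of $\OO(\Delta/t)$.

\emph{Replacing $x_u$ by $u$ when $\delta_u\le t\Delta$.} This matters only if $l$ or $r$ lies in the closed interval between $u$ and $x_u$. Either $u$ is within $\Delta/t$ of $l$ or $r$, or $u$ is a medium vertex in one of the $\OO(t)$ close blocks that are not dense. There are $\OO(\Delta/t)$ such vertices.

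\emph{Replacing $x_u$ by $u$ when $\delta_u>t\Delta$.} Consider the at most four ends of the slots of the positions $u$ and $x_u$. If $R_\Delta(v)$ contains none of them, the error does not depend on $a$, and we put it into $\kappa_v(\Delta)$. Otherwise we add $1$ to $e_v(\Delta)$. The latter happens for at most $12\Delta/t$ vertices $v$ of the phase. Summing over $\Delta<\delta_u/t$ gives at most $24\delta_u/t^2$.

\emph{Sampling.} If $R_\Delta(v)$ contains no end of any slot, then it lies in one slot, and the sampling error goes into $\kappa_v(\Delta)$. Otherwise every slot meeting $R_\Delta(v)$ has an end in $R_\Delta(v)$. For each dense block $U$ close to such a slot, we add to $e_v(\Delta)$ the largest absolute sampling error of $U$ over all $a$.

As a function of $u$, the value $c_{vu}(a,x_u^\Delta)$ is a signed sum of at most four functions of the form in Proposition~\ref{prop:dkw}. Here $g(u)$ is $w(v,u)$, or $w(u,v)$, or the weight of the $\sigma$-backward arc between $u$ and $v$. The samples are independent of $x$. Hence the added error has expectation $\OO(\Delta/\sqrt s)$.

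The ends of the slots close to $U$ lie in $\OO(t)$ blocks around $U$, with at most two exceptions. So $U$ contributes for $\OO(\Delta)$ vertices of the phase, and it contributes $\OO(\Delta^2/\sqrt s)$ in total. The medium vertices of $U$ have total displacement at least $\Delta^2/t^3$, and each vertex is medium at $\OO(\log t)$ scales. The sum over all scales and dense blocks is therefore $\OO(t^4\disp(x)/\sqrt s)=\OO(\disp(x)/t^2)$.
\end{proof}

\subsection{Moving the Vertices}

Each vertex $v$ of the phase chooses its new position $y_v$ by the following rule. All other vertices keep $y_v=x_v$.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Placement Rule.} For $\Delta=N,N/2,\dots,2t$, let $a_\Delta$ be the first minimizer of $\widehat\psi_v^\Delta$ among the positions of $R_\Delta(v)$ that are admissible for $v$. If $a_\Delta\notin R_{\Delta/2}(v)$, set $y_v=a_\Delta$ and stop.

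If the loop never stops, set $y_v=x_v$ when $x_v\in R_t(v)$, and $y_v=a_{2t}$ otherwise.
\end{minipage}}\medskip

The rule is well defined, because $x_v$ is a candidate at scale $N$, and $a_\Delta$ is a candidate at scale $\Delta/2$ whenever the loop continues. Let $x^*$ be the placement after the last phase.

\begin{lemma}\label{lem:cost}
For a suitable $t=\OO(1/\varepsilon)$, we have $\E\,c(x^*)\le(1+64\varepsilon)\OPT$.
\end{lemma}

\begin{proof}
Consider one phase and a vertex with $y_v\ne x_v$. Put $\rho_v=\max(|x_v-v|,|y_v-v|)$. Let $\Delta_1$ be the last scale examined, so that $y_v=a_{\Delta_1}$. Let $\Delta_2\ge\Delta_1$ be the smallest scale with $x_v\in R_{\Delta_2}(v)$. By the rule, $x_v$ or $y_v$ lies outside $R_{\Delta_2/2}(v)$. Hence $\rho_v>\Delta_2/2\ge t$.

At scale $\Delta_2$, the position $a_{\Delta_2}$ is estimated to be no worse than $x_v$. At each later scale, $a_\Delta$ is estimated to be no worse than $a_{2\Delta}$. Lemma~\ref{lem:estimate} and a geometric sum give
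\[
\psi_v(y_v)-\psi_v(x_v)\le\OO(\rho_v/t)+2\sum_\Delta e_v(\Delta).
\]

The change $\Psi(y)-\Psi(x)$ is the sum of these differences, plus one term
\[
c_{uv}(y_u,y_v)-c_{uv}(y_u,x_v)-c_{uv}(x_u,y_v)+c_{uv}(x_u,x_v)\le2
\]
for each pair of moving vertices. Name the pair so that $\rho_v\le\rho_u$. By Observation~\ref{obs:ends}, its term vanishes unless $v$ is within $\rho_u$ of an end of the slot of $x_u$ or $y_u$. For a given $u$, the phase has at most $4(2\rho_u/t+1)\le12\rho_u/t$ such vertices $v$.

Now sum over the $t$ phases. Each vertex moves at most once. So $\sum_v\rho_v$, and also $\disp(x)$ at every moment, is at most $\disp(\tau)+\disp(x^*)$. For an absolute constant $C$ we obtain
\[
\E\,\Psi(x^*)\le\Psi(\tau)+\frac Ct\bigl(\disp(\tau)+\E\disp(x^*)\bigr).
\]
If $t\ge C/\varepsilon$, this gives $\E\,c(x^*)\le\OPT+2\varepsilon\disp(\tau)$. Lemma~\ref{lem:degree} completes the proof.
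\end{proof}

\subsection{Describing a Prefix with Few Bits}

For $p\in[n]$, let $A_p=\{v:x^*_v\le p\}$.

\begin{lemma}\label{lem:describe}
There is a polynomial-time decoder with access only to the instance, $\sigma$, $\varepsilon$ and the samples, such that every set $A_p$ is its output on some message of $\OO_t(\log N)$ bits.
\end{lemma}

\begin{proof}
For a phase and a scale, the \emph{signature} of a position $a$ records:
\begin{itemize}
\item the fine blocks of $a$ and of the two ends of its slot, the type of the slot, and whether $a\le p$;
\item which close blocks are dense, and for each sample $u$ of these blocks, whether $x_u^\Delta$ is before, in, or after the slot.
\end{itemize}
For every $v$, the signature determines $\widehat\psi^\Delta_v(a)$. It also determines whether $a$ is admissible for $v$, and whether $a$ lies in $R_\Delta(v)$ and in $R_{\Delta/2}(v)$.

Let $Y_\Delta$ consist of the positions of $[n]$ in the five $\Delta$-blocks centered at the block of $p$. The message contains $p$ and, for every phase and scale, the set of signatures occurring in $Y_\Delta$. It also says whether $v\in A_p$ for each of the at most $3t$ vertices with $p\in R_t(v)$.

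\emph{Decoding.} For each $v$, simulate the Placement Rule. Suppose that the simulation reaches a range $R_\Delta(v)$, possibly $R_t(v)$, that does not contain $p$. The final position lies in this range, so $v\in A_p$ exactly when $v<p$. If instead $p\in R_\Delta(v)$ and $\Delta\ge2t$, then $R_\Delta(v)\subseteq Y_\Delta$. Among the signatures of the minimizers, the decoder finds the first fine block, and checks whether some minimizer is at most $p$. This tells it whether the rule stops and whether $a_\Delta\le p$. In the remaining case $p\in R_t(v)$, and the answer is in the message.

\emph{Length.} Let $l_\Delta$ and $r_\Delta$ be the leftmost and rightmost ends of the slots that meet $Y_\Delta$. All other ends of these slots lie in $Y_\Delta$. Given $p$ and the fine blocks of $l_\Delta$ and $r_\Delta$, only $\OO_t(1)$ signatures are possible. So the sets of signatures take $\OO_t(1)$ bits per scale.

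It remains to encode these fine blocks. The sequence $r_\Delta$ is nondecreasing in $\Delta$. Mark the smallest scale and each scale at which the sequence changes. At an unmarked scale, the fine block follows from the one at the previous scale. Let $\Delta$ be marked, and let $\Delta'$ be the next marked scale, or $N$ if there is none. Then $r_\Delta\in Y_{\Delta'}$, so $0\le r_\Delta-p\le3\Delta'$. Its fine block can thus be given by a self-delimiting code of $\OO(\log(t\Delta'/\Delta))$ bits. These lengths telescope to $\OO_t(\log N)$. The same argument applies to $l_\Delta$.
\end{proof}

\section{Wrapping Up: The Scheme for \sfast}\label{sec:wrap}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Step 1:} Sort the vertices by in-degree and draw the samples.

\textbf{Step 2:} Run the decoder on all messages of the length given by Lemma~\ref{lem:describe}. Let $\mathcal A$ consist of the outputs, $\emptyset$ and $V$. Put $\mathcal F=\{A\cup(A'\cap[z]):A,A'\in\mathcal A,\ 0\le z\le n\}$.

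\textbf{Step 3:} For $X\subsetneq X'$ in $\mathcal F$, add an arc from $X$ to $X'$ of length $w(X'\setminus X,X)$ if $X'\setminus X$ is a singleton or contains no terminal. Return a shortest path from $\emptyset$ to $V$.
\end{minipage}}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
The family $\mathcal F$ has size $n^{\OO_\varepsilon(1)}$, so the algorithm runs in polynomial time. The successive differences along a path from $\emptyset$ to $V$ form an $S$-partition whose cost is the length of the path. Every prefix of the $S$-partition defined by $x^*$ has the form $A_{p-1}\cup(A_p\cap[z])$, where $A_0=\emptyset$. By Lemma~\ref{lem:describe}, this $S$-partition is one of the paths. The output therefore costs at most $c(x^*)$. Apply Lemma~\ref{lem:cost} with $\varepsilon/64$ in place of $\varepsilon$.
\end{proof}

\section{A PTAS for \tfast}

From now on $w$ satisfies the triangle inequality. Put
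\[
d(u,v)=w(u,v)+w(v,u),\qquad m(u,v)=w(u,v)-w(v,u).
\]
Then $d$ is a pseudometric, $m$ is antisymmetric, and $|m|\le d$. The triangle inequality gives $m(u,v)-m(z,v)\le2w(u,z)$, and hence
\begin{equation}\label{eq:lip}
|m(u,v)-m(z,v)|\le2d(u,z).
\end{equation}

For an ordering $\sigma$ and $W\subseteq V$, let $\gain(W)$ be the largest decrease in cost achieved by an ordering that keeps the relative order of $V\setminus W$. The main step is the following lemma.

\begin{lemma}[Interval Lemma]\label{lem:interval}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every ordering $\sigma$ can be partitioned into intervals $W$ with
\[
\sum_Wd(W,W)\le C_\varepsilon\cost(\sigma)\qquad\text{and}\qquad\sum_W\gain(W)\ge(1-\varepsilon)\cost(\sigma)-\OPT.
\]
\end{lemma}

\paragraph{Overview of the proof.}
Let $\sigma$ be the identity and let $\tau$ be optimal. We think of each vertex $v$ as moving from position $v$ to position $\tau(v)$. We divide the line into cells, each about as long as the number of vertices that pass through it. The intervals $W$ are groups of boundedly many cells, and each move is assigned to the interval where it starts. The difficulty is that a vertex arriving from far away may interact heavily with the vertices near its destination. If few vertices arrive in this way, we bound their effect using~\eqref{eq:lip}. Otherwise we hand the last part of each move over to a vertex that starts near the destination.

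\subsection{Partitioning the Positions into Cells}

Let $I_v$ be the closed interval of positions between $v$ and $\tau(v)$. Put $P(a)=\{v:a\in I_v\}$ and $P(Q)=\bigcup_{a\in Q}P(a)$. Note that $Q\subseteq P(Q)$. A position is an endpoint of at most two intervals $I_v$. So when $a$ changes by one, $P(a)$ loses at most two vertices and gains at most two.

Partition $[n]$ into \emph{cells} from left to right, giving the cell that starts at $a$ the length $\lceil|P(a)|/8\rceil$. It fits in $[n]$ because $|P(a)|\le2(n-a+1)$. Consecutive cells $Q,Q'$ are \emph{linked} if $P(Q)\cap P(Q')\ne\emptyset$. Put
\[
\omega_Q=d(P(Q),P(Q)),\qquad\omega=\sum_Q\omega_Q.
\]
Grouping the terms by cells shows that
\begin{equation}\label{eq:sums}
\sum_vd(v,I_v)=\sum_ad(a,P(a))\le\omega,\qquad\sum_vd(v,P(\tau(v)))\le\omega.
\end{equation}

\begin{lemma}\label{lem:cells}
The cells have the following properties.
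\begin{enumerate}
\item[(i)] $|P(Q)|\le10|Q|$ for every cell $Q$.
\item[(ii)] $\omega=\OO(\cost(\sigma))$.
\item[(iii)] If $W$ is a union of at most $K$ consecutive cells, each linked to the next, then $d(W,W)\le100^K\sum_{Q\subseteq W}\omega_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ start at $a$ and have length $\ell$. Then $8\ell-7\le|P(a)|\le8\ell$, and (i) follows. The set $P^0=\{v:Q\subseteq I_v\}$ has size at least $8\ell-7-2(\ell-1)\ge\ell$.

(ii) Let $D$ be the sum of $d(u,v)$ over the pairs inverted between $\sigma$ and $\tau$. Such a pair pays $w(u,v)$ in one ordering and $w(v,u)$ in the other, so $D\le2\cost(\sigma)$. Put $q(z)=d(z,P(z))$ and $q'(z)=d(\tau^{-1}(z),P(z))$. We first show that $\sum_zq(z)\le6D$.

Transform $\sigma$ into $\tau$ by adjacent transpositions, swapping each inverted pair once. Let $D_a$ be the sum of $d$ over the pairs swapped at positions $a$ and $a+1$, so that $\sum_aD_a=D$. Let $B_a=\tau^{-1}([a])$. By the triangle inequality, every $z$ satisfies
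\[
\bigl|d(z,B_a\setminus[a])-d(z,[a]\setminus B_a)\bigr|=\bigl|d(z,B_a)-d(z,[a])\bigr|\le D_a.
\]
Suppose that $\tau(z)\le z$. Then $P(z)\setminus\{z\}$ is the union of $B_z\setminus[z]$ and $X=\{v<z:\tau(v)\ge z\}$. Since $[z]\setminus B_z\subseteq X$, we get $q(z)\le2d(z,X)+D_z$. Every vertex of $X$ is inverted with $z$. The case $\tau(z)>z$ is symmetric, with $D_{z-1}$ in place of $D_z$. Summing gives $\sum_zq(z)\le6D$. Exchanging the roles of $\sigma$ and $\tau$ gives $\sum_zq'(z)\le6D$.

Now fix a cell $Q$. Averaging the triangle inequality over $Q$ and using (i) gives $\omega_Q\le20\,d(P(Q),Q)$. We have $d(P^0,Q)\le\sum_{z\in Q}q(z)$. For each $u\in P(Q)\setminus P^0$, the interval $I_u$ has an endpoint in $Q$. So there are at most $2\ell$ such vertices, and their values $d(u,P^0)$ sum to at most $\sum_{z\in Q}(q(z)+q'(z))$. Averaging over $P^0$ gives $d(u,Q)\le d(u,P^0)+d(P^0,Q)/\ell$. Therefore $\omega_Q\le20\sum_{z\in Q}(4q(z)+q'(z))$, which proves (ii).

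(iii) Let $Q,Q'$ be linked, with lengths $\ell,\ell'$. Then
\[
|P(Q)\cap P(Q')|\ge\max(1,\,6\ell-7,\,8\ell'-9)\ge\max(\ell,\ell').
\]
By (i), the two lengths differ by a factor of at most $10$. Hence $|W|\le10^K|Q|$ for each cell $Q\subseteq W$.

Take independent uniform vertices from any two cells of $W$. Join them by a walk through independent uniform vertices of the successive sets $P(Q)\cap P(Q')$. The step that belongs to a cell $Q$ joins uniform elements of two subsets of $P(Q)$, each of size at least $|Q|$. Its expected length is at most $\omega_Q/|Q|^2$. Thus $d(W,W)/|W|^2\le\sum_{Q\subseteq W}\omega_Q/|Q|^2$.
\end{proof}

\subsection{Splitting the Moves}

Consider the real vector space with basis $e_{v,a}$, where $v$ is a vertex and $a$ is a position. Equip it with the symmetric bilinear form
\[
\ip{e_{u,a}}{e_{v,b}}=\tfrac12\,m(u,v)\sgn(a-b).
\]
Call $x=\sum x_{v,a}e_{v,a}$ a \emph{fractional ordering} if the coefficients of each vertex form a probability distribution. Draw all positions independently and break ties uniformly at random. The expected cost is $\frac14d(V,V)+\frac12\ip xx$. We view $\sigma$ and $\tau$ as fractional orderings and put $f=\tau-\sigma$. Then
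\begin{equation}\label{eq:gap}
\OPT-\cost(\sigma)=\ip f\sigma+\tfrac12\ip ff.
\end{equation}

The \emph{move} $(u;a,b)$ is the vector $e_{u,b}-e_{u,a}$. It has \emph{label} $u$, \emph{start} $a$ and \emph{destination} $b$. Its \emph{span} is the closed interval between $a$ and $b$. For every move $\beta$ with label $u$,
\begin{equation}\label{eq:move}
|\ip{e_{v,c}}{\beta}|\le d(u,v)\cdot\mathbf 1[c\text{ is in the span of }\beta].
\end{equation}
Since $f=\sum_v(v;v,\tau(v))$, inequalities~\eqref{eq:sums} and~\eqref{eq:move} give
\begin{equation}\label{eq:size}
|\ip f\sigma|\le\omega,\qquad|\ip ff|\le2\omega.
\end{equation}

Fix $0<\eta\le1/40$, and let $L=\lceil e^{1/\eta}\rceil$ and $K=\lceil(L/\eta+1)/\eta\rceil$. For a cell $Q$, let $H(Q)$ be the set of those $v\in P(Q)$ for which $I_v$ meets a cell shorter than $\eta|Q|$. Each such $I_v$ meets the nearest cell of this kind on the left or on the right of $Q$. By Lemma~\ref{lem:cells}(i),
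\begin{equation}\label{eq:thin}
|H(Q)|\le20\eta|Q|.
\end{equation}

Let $Q_v$ be the cell containing $\tau(v)$. We call $v$ \emph{thin} if $v\in H(Q_v)$. Any other vertex is \emph{long} if $|\tau(v)-v|>L|Q_v|$, and \emph{short} otherwise.

For a long vertex $v$, let $p_v$ be the probability distribution on the positions $z\in I_v$ with $|Q_v|\le|z-\tau(v)|\le L|Q_v|$ that is proportional to $1/|z-\tau(v)|$. For other vertices put $p_v=0$.

\begin{observation}\label{obs:load}
On the support of $p_v$ we have $p_v(z)\le\eta/|z-\tau(v)|$. Moreover, $\sum_vp_v(z)\le20\eta$ for every $z$.
\end{observation}

\begin{proof}
The normalizing sum is at least $\ln L\ge1/\eta$, which gives the first claim. Among the vertices with $p_v(z)>0$ and $\tau(v)>z$, let $u$ minimize $\tau(u)$. All of them belong to $P(\tau(u))$, so there are at most $10|Q_u|\le10(\tau(u)-z)$ of them. Each has $p_v(z)\le\eta/(\tau(u)-z)$. The other side of $z$ is symmetric.
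\end{proof}

We now write $f$ as a weighted sum of moves. A thin or short vertex contributes $(v;v,\tau(v))$ with weight $1$. A long vertex contributes, for each $z$, the \emph{body} $(v;v,z)$ and the \emph{tail} $(v;z,\tau(v))$, both with weight $p_v(z)$. Denote the weight of a move $\alpha$ by $p_\alpha$. All moves with label $v$ lie within $I_v$. Those containing a given position have total weight at most $2$. Those containing two given adjacent positions have total weight at most $1$.

Place a \emph{cut} between every two consecutive cells that are not linked. No move crosses these cuts. Place a further cut after every $K$-th cell, with a uniformly random offset. The cuts divide $[n]$ into intervals $W$. Let $F_W$ be the weighted sum of the moves that start in $W$, so that $f=\sum_WF_W$.

\begin{lemma}\label{lem:cross}
For some offset, $\bigl|\ip ff-\sum_W\ip{F_W}{F_W}\bigr|=\OO(\eta\omega)$.
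\end{lemma}

\begin{proof}
The difference equals $2Z$, where $Z$ is the sum of $p_\alpha p_\beta\ip\alpha\beta$ over the unordered pairs of moves that start in different intervals. For $\alpha=(v;a,b)$ write $\alpha^+=e_{v,b}$. We compare $Z$ with
\[
Z'=\sum_{\alpha\text{ crosses a cut}}p_\alpha\ip{\alpha^+}{f}
=\sum_{\alpha\text{ crosses a cut}}\ \sum_\beta p_\alpha p_\beta\ip{\alpha^+}{\beta}.
\]

Consider two moves that cross no common cut. If their spans are disjoint, they contribute to neither sum. Otherwise the intersection of their spans lies in one interval $W$. We apply~\eqref{eq:move} in three cases.
\begin{description}
\item[Case 1: Both start in $W$.] If one of them crosses a cut, its destination is outside $W$, and hence outside the span of the other. The pair contributes to neither sum.
\item[Case 2: Only $\beta$ starts in $W$.] Then $\alpha$ crosses a cut and $\ip\alpha\beta=\ip{\alpha^+}\beta$. If $\beta$ crosses a cut too, then $\ip{\beta^+}\alpha=0$. The pair contributes equally to both sums.
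\item[Case 3: Neither starts in $W$.] They start on opposite sides of $W$, and $\ip\alpha\beta=\ip{\alpha^+}\beta=\ip{\beta^+}\alpha$. The pair is counted once in $Z$ and twice in $Z'$. Its value is zero unless each span contains the destination of the other move. In that case we call the pair \emph{head-on}.
\end{description}
It remains to bound the pairs with a common cut, the head-on pairs, and $Z'$ itself.

\emph{Common cuts.} A pair with labels $u,v$ contributes at most $4p_\alpha p_\beta d(u,v)$ to $|Z-Z'|$. The pairs that cross a cut placed after the cell $Q$ thus contribute at most $4\omega_Q$. The expected total is at most $4\omega/K\le4\eta\omega$.

\emph{Moves of short and long vertices.} Let such a move $\alpha$ cross a cut, and let it have label $v$ and destination $b$. Its term in $Z'$ and its head-on pairs total at most $3p_\alpha d(v,P(b))$ in absolute value.

A tail, or the move of a short vertex, has length at most $L|Q_v|$ and meets only cells of length at least $\eta|Q_v|$. It crosses at most $L/\eta+1$ cell boundaries, so it crosses a cut with probability at most $\eta$. By~\eqref{eq:sums}, these moves contribute $\OO(\eta\omega)$ in expectation.

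For a body with destination $z$, we have $|P(z)|\le10|Q_v|+2|z-\tau(v)|\le12|z-\tau(v)|$. Observation~\ref{obs:load} and~\eqref{eq:sums} give
\[
\sum_{v,z}p_v(z)\,d(v,P(z))\le\sum_{v,z}p_v(z)\bigl(|P(z)|\,d(v,z)+d(z,P(z))\bigr)\le12\eta\omega+20\eta\omega.
\]

\emph{Moves of thin vertices.} For each cell $Q$, choose $c_Q\in P(Q)$ with $d(c_Q,P(Q))\le\omega_Q/|Q|$. Let $v$ be thin, with $b=\tau(v)\in Q$. Then
\[
\ip{e_{v,b}}f=\sum_u\lambda_u\,m(v,u),\qquad\lambda_u=\tfrac12\bigl(\sgn(b-\tau(u))-\sgn(b-u)\bigr).
\]
The coefficients $\lambda_u$ lie in $[-1,1]$ and vanish outside $P(b)$. They sum to zero because $\tau$ is a permutation. So we may subtract $m(v,c_Q)$ from every $m(v,u)$, and~\eqref{eq:lip} gives $|\ip{e_{v,b}}f|\le2\omega_Q/|Q|$. By~\eqref{eq:thin}, the thin vertices contribute at most $40\eta\omega$ to $|Z'|$.

Finally, let the moves of two thin vertices $u,v$ be head-on, with $|Q_u|\ge|Q_v|$. Then both vertices belong to $H(Q_u)$. Such pairs contribute at most
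\[
\sum_Qd(H(Q),H(Q))\le\sum_Q2|H(Q)|\,d(c_Q,P(Q))\le40\eta\omega.
\]
Altogether $\E|Z|=\OO(\eta\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Take the intervals given by Lemma~\ref{lem:cross}. By Lemma~\ref{lem:cells}, $\sum_Wd(W,W)\le100^K\omega=\OO(100^K\cost(\sigma))$.

Obtain $G_W$ from $F_W$ by replacing each tail $(v;z,\tau(v))$ with $(z;z,\tau(v))$. By~\eqref{eq:lip}, this changes the product of the tail with $e_{u,c}$ by at most $2d(v,z)$, and only when $c$ is in its span. The span has at most $2|z-\tau(v)|$ positions. In each of $\sigma$, $F_W$ and $G_W$, the absolute coefficients at any one position sum to at most $2+40\eta\le3$. So for $Y_W\in\{\sigma,F_W,G_W\}$,
\[
\sum_W|\ip{G_W-F_W}{Y_W}|\le\sum_{v,z}12\,p_v(z)\,|z-\tau(v)|\,d(v,z)\le12\eta\omega.
\]
Together with Lemma~\ref{lem:cross}, this gives
\[
\sum_W\ip{G_W}\sigma=\ip f\sigma\pm\OO(\eta\omega),\qquad\sum_W\ip{G_W}{G_W}=\ip ff\pm\OO(\eta\omega).
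\]

Every move of $G_W$ takes a vertex of $W$ away from its own position. By Observation~\ref{obs:load}, the moves of any one vertex have total weight at most $1+20\eta$. Put $\theta=1/(1+20\eta)$. Then $\sigma+\theta G_W$ is a fractional ordering that agrees with $\sigma$ outside $W$. Rounding it shows that
\[
-\gain(W)\le\theta\ip{G_W}\sigma+\tfrac12\theta^2\ip{G_W}{G_W}.
\]
Summing over $W$ and using~\eqref{eq:gap} and~\eqref{eq:size}, we get
\[
\sum_W\gain(W)\ge\cost(\sigma)-\OPT-\OO(\eta\omega).
\]
Since $\omega=\OO(\cost(\sigma))$, it suffices to take $\eta$ to be a small constant multiple of $\varepsilon$.
\end{proof}

\subsection{Reinserting an Interval}

\begin{lemma}\label{lem:dense}
Let $\gamma>0$ be fixed. Given $\sigma$ and $W$, one can find in deterministic polynomial time an ordering of cost at most $\cost(\sigma)-\gain(W)+\gamma\,d(W,W)$.
\end{lemma}

\begin{proof}
Put $M=d(W,W)$ and $k=\lceil2/\gamma\rceil$. We insert the vertices of $W$ into the gaps of the ordering of $V\setminus W$. The cost between $v\in W$ and $V\setminus W$ depends only on the gap of $v$. If $M=0$, each vertex simply takes its best gap. Otherwise put $\pi(u)=d(u,W)/M$. The triangle inequality gives $1/|W|\le2\pi(u)$ for all $u\in W$, and so
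\begin{equation}\label{eq:pi}
d(u,v)\le\frac{\pi(u)+\pi(v)}{|W|}\,M\le4\pi(u)\pi(v)M.
\end{equation}

\emph{Reduction to $k$ classes.} Take a best reinsertion. Split $W$, in its new order, into $k$ consecutive classes of size at most $\lceil|W|/k\rceil$. Guess gaps $z_0\le\dots\le z_k$ such that class $i$ uses only gaps from $z_{i-1}$ to $z_i$. Consider the following assignment problem.
\begin{itemize}
\item A vertex $v$ in class $i$ pays the cost $g_{v,i}$ of its best gap in that range.
\item Two vertices in different classes pay the weight of their backward arc.
\item Two vertices $u,v$ in the same class pay $d(u,v)$.
\end{itemize}
Sorting by class and then by gap turns any assignment into a reinsertion of no greater cost. By~\eqref{eq:pi}, the assignment $y^*$ given by the best reinsertion overpays by at most $(\lceil|W|/k\rceil-1)M/|W|\le M/k$.

\emph{Solving the assignment problem.} Encode a fractional assignment by a vector $y=(y_{v,i})$. Its expected cost under independent rounding is $g^{\mathsf T}y+\frac12y^{\mathsf T}By$, where $B$ is the symmetric matrix of pair costs. Draw $s=16k^4$ vertices from $\pi$. For each sampled $u$, take the column of $B$ indexed by $u$ and its class in $y^*$, and divide it by $\pi(u)$. The average $h$ of these vectors has expectation $By^*$. By~\eqref{eq:pi}, its coordinate $(v,i)$ has standard deviation at most $4\pi(v)M/\sqrt s$. So some sample satisfies $\|h-By^*\|_1\le M/k$.

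Try all samples and all classes for the sampled vertices. For each resulting $h$, solve the linear program that minimizes $g^{\mathsf T}y+\frac12h^{\mathsf T}y$ over the fractional assignments with $\|By-h\|_1\le M/k$. At every feasible point, this objective is within $M/(2k)$ of the true cost. For the right guess $y^*$ is feasible, so the solution costs at most $M/k$ more than $y^*$. Round each solution by conditional expectations and return the best ordering found. The total loss is at most $2M/k\le\gamma M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $\varepsilon<1/3$, scale the weights to integers, and put $\gamma=\varepsilon/C_\varepsilon$. Start with any ordering $\sigma$. While its cost is positive, apply Lemma~\ref{lem:dense} to all its intervals. If some result lowers the cost by at least $\varepsilon\cost(\sigma)/n$, replace $\sigma$ by that result. Otherwise stop. The cost is an integer that shrinks by a factor of $1-\varepsilon/n$ in each round, so the number of rounds is polynomial in the input length.

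Suppose that the algorithm stops with positive cost. Then every interval satisfies $\gain(W)\le\gamma\,d(W,W)+\varepsilon\cost(\sigma)/n$. Summing over the at most $n$ intervals of Lemma~\ref{lem:interval} gives
\[
(1-\varepsilon)\cost(\sigma)-\OPT\le2\varepsilon\cost(\sigma).
\]
Hence $\cost(\sigma)\le\OPT/(1-3\varepsilon)$, and rescaling $\varepsilon$ proves the theorem.
\end{proof}

\section{Conclusion}

We showed that \fast keeps its approximation scheme when only the cycles through terminals count, and when the probability constraints are replaced by the triangle inequality. In both algorithms the exponent of the running time depends on $\varepsilon$. It would be interesting to reach a running time of $f(\varepsilon)\,n^{\OO(1)}$, and to handle terminals and the triangle inequality at the same time.

One may also ask whether it is enough that $w(u,v)+w(v,u)$ is a pseudometric. That would cover bipartite and multipartite tournaments. Lemmas~\ref{lem:cells} and~\ref{lem:dense} hold in this generality, but our proof of the Interval Lemma uses~\eqref{eq:lip}.

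\end{document}
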